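# Ridges, Domains, and the Limits of Radon-Domain Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weight-decay cost of a shallow ReLU network on $\mathbb R^d$ is the total variation of a linear transform of the function that it computes, namely the filtered Radon transform of its Laplacian. We determine how far this type of description extends. For an open domain in dimension $d\ge2$, we prove that the path-norm cost of ReLU networks is equivalent to the total variation of some linear operator if and only if there is one hidden layer and the domain is dense. We then quantify the failure. For polynomials of degree $N$ on the ball, with $d\ge3$, the best linear formula for the weights loses a factor of exact order $N^{(d-2)/2}$. On the cube, an explicit formula loses at most $O(\log^dN)$. Finally, we show that on suitable sets of $n$ points in the plane, every generalized total variation misses the network cost by a factor $n^{1/2-o(1)}$, at every depth. This exponent is the largest that any norm on $\mathbb R^n$ can have, and a quadratic penalty already attains it.

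## 1 Introduction

A ReLU neuron is a ridge $x\mapsto(\xi^{\mathsf T}x-t)_+$ with direction $\xi\in\mathbb S^{d-1}$ and offset $t\in\mathbb R$. A shallow network of unrestricted width is an affine function plus a superposition

$$
f_\mu(x)=\int_{\mathbb R\times\mathbb S^{d-1}}\big[(\xi^{\mathsf T}x-t)_+-(-t)_+\big]\,d\mu(t,\xi). \tag{1}
$$

Weight decay amounts to a penalty on the total variation $\|\mu\|_{\mathcal M}$ (Bach, 2017). This is a *synthesis* formulation: the cost of a function is an infimum over its representations.

On $\mathbb R^d$, there is also an *analysis* formulation. Ongie et al. (2020) found that the cost equals $\|\Delta_{\rm R}f\|_{\mathcal M}$, where $\Delta_{\rm R}$ is the Laplacian followed by the filtered Radon transform. Parhi and Nowak (2021) built a theory of ridge splines on this identity. Unser (2023) gave it a rigorous basis by proving that the back-projection is invertible on Radon-compatible measures. Shallow networks thereby became part of classical regularization theory, in which a linear operator determines the native space and the form of the solutions.

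No such operator is known in the settings where networks are mostly used. On bounded domains, the native space is defined by restriction (Parhi and Nowak, 2023; Siegel and Xu, 2023; DeVore et al., 2025). For deep networks, it is defined by recursive synthesis or by an infimum over parameters (E and Wojtowytsch, 2020; Nakhleh and Nowak, 2026; Ongie and Parhi, 2026). On a finite data set, the cost is the value of an optimization problem. The representing measure is not unique on a bounded domain (Domingo-Enrich and Mroueh, 2022), but this leaves open whether some other linear operator describes the cost up to a constant factor.

We settle this question without any assumption of locality or invariance on the operator. There are three results.

- **A classification (Theorem 3).** On an open set, a regularization operator exists exactly when there is one hidden layer and the set is dense. For deep networks, replacing the total variation by an $L_p$-norm with $p<\infty$ does not help.
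- **The loss at finite resolution (Theorems 6 and 7).** On the ball with $d\ge3$, the optimal linear formula for the weights loses a factor of order $N^{(d-2)/2}$ at degree $N$. Every regularization operator loses at least a constant times $N^{(d-2)/4}$. On the cube, the loss is polylogarithmic.
- **The sharp exponent for finite data (Theorem 10).** The worst-case loss on $n$ points is $n^{1/2-o(1)}$, in every dimension $d\ge2$ and at every depth.

Section 2 sets up the problem and gives a comparison principle. Sections 3, 4, and 5 treat the three results in turn. Two technical proofs are placed in the appendices.

## 2 Mathematical Preliminaries

### 2.1 Notations

Throughout, $d\ge2$ and $x=(x',x_d)\in\mathbb R^{d-1}\times\mathbb R$. The uniform probability measure on $\mathbb S^{d-1}$ is $\sigma$, and $\Pi_N$ is the space of polynomials of degree at most $N$. Constants hidden in $\lesssim$ may depend on $d$ and on fixed auxiliary functions. We set $\widehat g(\omega)=\int g(x)e^{-i\omega^{\mathsf T}x}dx$. In one variable, the Cauchy–Schwarz inequality and Plancherel's identity give

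$$
\|\mathcal F^{-1}m\|_{L_1}\lesssim\|m\|_{L_2}+\|m'\|_{L_2}. \tag{2}
$$

### 2.2 Representation Costs

Let $\Omega\subseteq\mathbb R^d$. A finite signed measure $\mu$ *represents* $f:\Omega\to\mathbb R$ if $f-f_\mu$ is the restriction to $\Omega$ of an affine function. The shallow cost is

$$
|f|_{\Omega,1}=\inf\{\|\mu\|_{\mathcal M}:\ \mu\text{ represents }f\}.
$$

A network of depth $0$ is an affine function $p$, with path norm $\|\nabla p\|_2$. A network of depth $\ell$ is a finite sum $g=p+\sum_ka_k(g_k)_+$, where $p$ is affine and the $g_k$ have depth $\ell-1$. Its cost is $\sum_k|a_k|\operatorname{path}(g_k)$, and its path norm is its cost plus $\|\nabla p\|_2$.

For $\ell\ge2$, let $|f|_{\Omega,\ell}$ be the infimum of all $B$ such that $f$ is a pointwise limit on $\Omega$ of networks of depth $\ell$ and cost at most $B$. These seminorms are nonincreasing in $\ell$, since (1) is a limit of finite sums. We shall use two properties that hold at every depth.

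**(P1)** A ridge satisfies $|r(\xi^{\mathsf T}\cdot)|_{\Omega,\ell}\le\|r''\|_{L_1}$.

**(P2)** Let $x_0,\dots,x_k\in\Omega$ lie in this order on a line, and let $s_j$ be the slope of $f$ between $x_{j-1}$ and $x_j$. Then $\sum_j|s_{j+1}-s_j|\le4|f|_{\Omega,\ell}$.

The first is Taylor's formula. For the second, use $(p-q)_+=\max(p,q)-q$ inductively. It shows that every network $g$ is a difference of two convex functions with Lipschitz constants at most $\operatorname{path}(g)$. Along a line, the slope of each varies by at most $2\operatorname{path}(g)$. Discard the outer affine term and pass to the limit.

### 2.3 Radon Transform

Let $\mathrm R$ be the Radon transform, and let $\mathrm K_{\rm rad}$ be the radial filter with frequency response $c_d|\omega|^{d-1}$, where $c_d=\frac12(2\pi)^{1-d}$. Put $\Delta_{\rm R}=\mathrm K_{\rm rad}\mathrm R\Delta$.

We use the following result (Ongie et al., 2020; Unser, 2023). If $|f|_{\mathbb R^d,1}<\infty$, then $\Delta_{\rm R}f$ is the unique even measure that represents $f$ on $\mathbb R^d$, and

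$$
|f|_{\mathbb R^d,1}=\|\Delta_{\rm R}f\|_{\mathcal M}. \tag{3}
$$

This applies to every $g\in C_c^{d+3}(\mathbb R^d)$, for which the Fourier-slice theorem reads

$$
\Delta_{\rm R}g(\cdot,\xi)=-c_d\,\mathcal F^{-1}\{|\omega|^{d+1}\widehat g(\omega\xi)\}. \tag{4}
$$

### 2.4 Analysis and Lifting Constants

**Definition 1.** Let $V$ be a linear space of functions of finite cost on $\Omega$.

1. The *analysis constant* $D_\ell(V)$ is the infimum of all $D$ for which there is a linear operator $\mathrm L$, from $V$ into the finite signed measures on some measurable space, such that
$$
\|\mathrm Lf\|_{\mathcal M}\le|f|_{\Omega,\ell}\le D\,\|\mathrm Lf\|_{\mathcal M},\qquad f\in V. \tag{5}
$$
2. The *lifting constant* $\Lambda(V)$ is the infimum of all $\Lambda$ for which there is a linear operator $\mathrm E$ such that, for every $f\in V$, the measure $\mathrm Ef$ represents $f$ and $\|\mathrm Ef\|_{\mathcal M}\le\Lambda|f|_{\Omega,1}$.

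The infimum of the empty set is $\infty$. Taking $\mathrm L=\mathrm E/\Lambda$ shows that $D_1(V)\le\Lambda(V)$.

The operators $\mathrm E$ include all linear formulas of ridgelet type and, by (3), all linear extension or interpolation schemes. The penalties in (5) include every generalized lasso. They also include $L_p$-penalties with $1\le p\le2$ and group-sparse $L_1(\ell_2)$-penalties, because those spaces embed isometrically in $L_1$.

**Lemma 2 (Comparison Principle).** *Let $V$ be finite-dimensional, and let $g,\rho$ be bounded random elements of $V$. Suppose that $\mathbb E|c(g)|\le K\,\mathbb E|c(\rho)|$ for every linear functional $c$ on $V$. Then*
$$
\mathbb E|g|_{\Omega,\ell}\le K\,D_\ell(V)\,\mathbb E|\rho|_{\Omega,\ell}.
$$

*Proof.* Given (5), put $m=\sum_j|\mathrm Lf_j|$ for a basis $(f_j)$ of $V$. Then $\mathrm Lf$ has a density $s\mapsto c_s(f)$ with respect to $m$, where each $c_s$ is linear. By Fubini's theorem,
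$$
\mathbb E|g|_{\Omega,\ell}\le D\int\mathbb E|c_s(g)|\,dm(s)\le DK\int\mathbb E|c_s(\rho)|\,dm(s)\le DK\,\mathbb E|\rho|_{\Omega,\ell}.\qquad\blacksquare
$$

## 3 Existence of Regularization Operators

**Theorem 3 (Classification).** *Let $\Omega\subseteq\mathbb R^d$ be open and nonempty, and let $V_\ell=\{f:|f|_{\Omega,\ell}<\infty\}$.*

1. *If $\Omega$ is dense, then $D_1(V_1)=\Lambda(V_1)=1$.*
2. *If $\Omega$ is not dense, then $D_1(V_1)=\Lambda(V_1)=\infty$.*
3. *If $\ell\ge2$, then $V_\ell$ contains the spaces $(\mathbb R^J,\|\cdot\|_\infty)$ with distortion bounded independently of $J$. Hence $D_\ell(V_\ell)=\infty$, and the cost is not equivalent to $\|\mathrm Lf\|_{L_p}$ for any linear $\mathrm L$ and any $1\le p<\infty$.*

*The obstructions in Items 2 and 3 already occur for restrictions of $C_c^\infty$ functions.*

For Item 2, we transfer Paley's inequality to a line that leaves the domain. The use of this inequality as an isomorphic obstruction comes from Pełczyński's work on the disc algebra (Pełczyński, 1977).

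**Lemma 4 (Cost of a Wave Packet).** *Let $U(x)=u(x')\varphi(x_d)$ be complex-valued, smooth, and compactly supported. As $\tau\to\infty$,*
$$
\big|\tau^{-2}\operatorname{Re}(Ue^{i\tau x_d})\big|_{\mathbb R^d,1}\le C_d\|\widehat u\|_{L_1}\|\varphi\|_{L_1}+o(1).
$$
*The error is uniform for $u$ in a bounded subset of a finite-dimensional space.*

*Proof.* Apply (4) to $g=\tau^{-2}Ue^{i\tau x_d}$. By evenness, it suffices to integrate over $\xi_d>0$. Write $\xi=(\zeta/\tau,\xi_d)$ and $\omega=\tau\xi_d+s$. Then
$$
|\omega|^{d+1}\widehat g(\omega\xi)=\tau^{d-1}m_{\tau,\zeta}(s),\qquad
m_{\tau,\zeta}(s)=|\xi_d+s/\tau|^{d+1}\,\widehat U(\omega\xi-\tau e_d).
$$
Since $\|\omega\xi-\tau e_d\|^2=s^2+\|\zeta\|^2$, both $m_{\tau,\zeta}$ and its derivative decay rapidly in $(s,\zeta)$, uniformly in $\tau\ge1$. They converge pointwise to $\widehat u(\zeta)\widehat\varphi(s)$ and its $s$-derivative.

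By (2), the region $\xi_d<1/2$ contributes $o(1)$. On the rest, the surface element is $\tau^{1-d}d\zeta/\xi_d$. Thus (2) and dominated convergence give $\|\Delta_{\rm R}g\|_{L_1}\to2c_d\|\widehat u\|_{L_1}\|\varphi\|_{L_1}$. The same argument works with a supremum over the stated family of $u$. Take real parts and use (3). $\blacksquare$

**Lemma 5 (Lacunary Configurations).** *Let $\Omega$ be open, nonempty, and not dense. For every $J$, there are $x_0,v\in\mathbb R^d$ and positive integers $n_1,\dots,n_J$ with $n_{j+1}\ge2n_j$ such that*
$$
x_0+n_jv\in\Omega\quad(1\le j\le J),\qquad x_0+kv\notin\overline\Omega\quad(-2n_J\le k<0).
$$

*Proof.* Choose $z\notin\overline\Omega$ and $e$ with $z+e\in\Omega$. The boundary of $\Omega$ is nowhere dense. By Baire's theorem, a small change of $z$ therefore ensures that $z+qe\notin\partial\Omega$ for all rational $q$.

The set $A=\{q\in\mathbb Q:z+qe\in\Omega\}$ is then both open and closed in $\mathbb Q$. Hence $s=\inf(A\cap(0,\infty))$ is positive and does not belong to $A$. Choose $q_1<\dots<q_J$ in $A\cap(s,5s/4)$ with $q_{j+1}-s>2(q_j-s)$. For a rational $p<s$ close enough to $s$, we have $q_{j+1}-p\ge2(q_j-p)$ and $2(q_J-p)<p$.

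Let $M$ be a common denominator of $p,q_1,\dots,q_J$. Take $x_0=z+pe$, $v=e/M$, and $n_j=M(q_j-p)$. $\blacksquare$

*Proof of Theorem 3.* **Item 1.** The functions $f_\mu$ are continuous, so their values on a dense set determine them. The claim follows from (3) with $\mathrm L=\mathrm E=\Delta_{\rm R}$.

**Item 2.** Apply Lemma 5 and choose coordinates with $x_0=0$ and $v\in\mathbb R^{d-1}\times\{0\}$. Fix $\chi\in C_c^\infty(\mathbb R^{d-1})$ with $\chi(0)=1$. Let $\varphi\ge0$ be smooth, of integral one, and supported in $[-\epsilon,\epsilon]$. Set
$$
g_k(x)=\tau^{-2}\chi\big((x'-kv)/\epsilon\big)\varphi(x_d)e^{i\tau x_d},\qquad|k|\le2n_J.
$$
For small $\epsilon$, the $g_k$ with $k<0$ vanish on $\Omega$, and the segments $\{n_jv\}\times[-\epsilon,\epsilon]$ lie in $\Omega$. Let $V$ be spanned by the real and imaginary parts of the $g_k|_\Omega$.

Take independent uniform $\alpha,\theta\in[0,2\pi)$ and $j\in\{1,\dots,J\}$. With $w_k=1-|k|/(2n_J)$, define
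$$
g=\operatorname{Re}(e^{i\alpha}g_{n_j}),\qquad
\rho=\operatorname{Re}\Big(e^{i\alpha}\sum_kw_ke^{ik\theta}g_k\Big).
$$
On the $j$th segment, $\int|\partial_d^2g|\to2/\pi$ as $\tau\to\infty$. By (P2), $|g|_{\Omega,1}\ge1/8$ for large $\tau$.

The function $\rho$ is a wave packet with
$$
|\widehat u(\zeta)|=\epsilon^{d-1}|\widehat\chi(\epsilon\zeta)|\sum_kw_ke^{ik(\theta-v^{\mathsf T}\zeta)}.
$$
The sum is a Fejér kernel, which is nonnegative and has mean one in $\theta$. Lemma 4 gives $\mathbb E|\rho|_{\Omega,1}\lesssim1$ for large $\tau$, with a constant independent of $J$.

Let $c$ be a linear functional on $V$, and put $c_k=c(\operatorname{Re}g_k)+ic(\operatorname{Im}g_k)$. The trigonometric polynomial $F(\theta)=\sum_kw_kc_ke^{ik\theta}$ has no negative frequencies. For such polynomials, the inequality of Paley (1933) states that $(\sum_j|\widehat F(n_j)|^2)^{1/2}\le C\|F\|_{L_1}$, with an absolute constant. Since $w_{n_j}\ge1/2$,
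$$
\mathbb E|c(g)|=\frac2{\pi J}\sum_j|c_{n_j}|\lesssim J^{-1/2}\|F\|_{L_1}\lesssim J^{-1/2}\,\mathbb E|c(\rho)|.
$$
Lemma 2 yields $D_1(V)\gtrsim\sqrt J$, and $J$ is arbitrary.

**Item 3.** Fix an open box $Q'\times I\subset\Omega$ and a nonzero $\varphi\in C_c^\infty(I)$ with $0\le\varphi\le1$. Choose nonnegative $\chi_1,\dots,\chi_J\in C_c^\infty(Q')$ with disjoint supports and maximum one. Put
$$
g_j=\tau^{-2}\chi_j(x')\varphi(x_d)\cos\tau x_d .
$$
For large $\tau$, Property (P2) on vertical lines gives $|\sum_ja_jg_j|_{\Omega,\ell}\gtrsim\max_j|a_j|$.

For the converse, it suffices to treat $a_j=\pm1$. Let $\varphi_1\in C_c^\infty(\mathbb R)$ take values in $[0,1]$ and equal one on $I$. Then $\sum_ja_jg_j=\tau^{-2}AB$, where
$$
A=\varphi_1(x_d)\sum_ja_j\chi_j(x'),\qquad B=\varphi(x_d)\cos\tau x_d .
$$
By (3) and (P1), each of $A\pm B$ has the form $p+f_\mu$ with $\|\mu\|_{\mathcal M}\le C_J+C\tau^2$. Since $A\pm B$ is bounded, $\|\nabla p\|_2\le\|\mu\|_{\mathcal M}$. Now use
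$$
AB=\tfrac14\big[(A+B)^2-(A-B)^2\big],\qquad
y^2=4-4(y+2)_++2\int_{-2}^2(y-t)_+\,dt\quad(|y|\le2).
$$
Discretizing the integrals gives $|\sum_ja_jg_j|_{\Omega,2}\lesssim1+C_J\tau^{-2}$, which is $O(1)$ for large $\tau$.

Finally, $L_p$ has finite cotype for $p<\infty$, so it does not contain the spaces $(\mathbb R^J,\|\cdot\|_\infty)$ uniformly. $\blacksquare$

## 4 The Ball and the Cube

### 4.1 Loss at Finite Resolution

The rate at which the constants diverge depends strongly on the domain. Define
$$
\kappa_N=\prod_{j=0}^{N-2}\frac{d-1+j}{d/2+j}.
$$
For fixed $d$, we have $\kappa_N\asymp N^{(d-2)/2}$.

**Theorem 6 (Ball).** *Let $\Omega$ be the open unit ball in dimension $d\ge3$. For $N\ge2$,*
$$
\frac\pi4(\kappa_{N+2}-1)\le\Lambda(\Pi_N)\le C_dN^{(d-2)/2},\qquad D_1(\Pi_N)\ge\frac12\sqrt{\kappa_N}.
$$

Since $\kappa_d\ge(6/5)^{d-1}$, every regularization operator loses a factor exponential in the dimension already on polynomials of degree $d$.

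**Theorem 7 (Cube).** *Let $\Omega=[-1,1]^d$. For $N\ge2$, we have $D_1(\Pi_N)\le\Lambda(\Pi_N)\le C_d\log^dN$.*

The operator in Theorem 7 is $\Delta_{\rm R}$ applied to a reflected extension of $f$. It is analyzed in Appendix B.

### 4.2 Moments of a Network on the Ball

Neurons with $|t|\ge1$ are affine on the ball, so we discard them and write $t=\cos\theta$ with $0<\theta<\pi$. Let $\mathcal P_n$ be the space of real homogeneous polynomials of degree $n$, viewed on the sphere.

**Lemma 8 (Intrinsic Moments).** *For $n\ge2$ and $P\in\mathcal P_n$, the number*
$$
c_{n,P}(f)=\int\sin((n-1)\theta)\,P(\xi)\,d\mu
$$
*is the same for all measures $\mu$ that represent $f$ on the ball. In particular, $|c_{n,P}(f)|\le\|P\|_{L_\infty}|f|_{\Omega,1}$.*

*Proof.* Suppose that $f_\mu$ is affine on $\Omega$, and let $r\in C_c^\infty(-1,1)$ be even. By the Paley–Wiener theorem, $\widehat r(\|\omega\|)$ is the Fourier transform of some $k_0\in C_c^\infty(\Omega)$. The function $k=P(\partial)k_0$ annihilates affine functions, and $\mathrm Rk=P(\xi)r^{(n)}(t)$. Thus
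$$
0=\int kf_\mu\,dx=\int P(\xi)\,r^{(n-2)}(t)\,d\mu.
$$
Let $r$ converge to $(1-t^2)_+^{n-3/2}$ in $C^{n-2}$. By Jacobi's formula, the $(n-2)$th derivative of this limit is a nonzero multiple of $\sin((n-1)\theta)$. $\blacksquare$

Let $T_n$ and $U_n$ be the Chebyshev polynomials. Choose a polynomial $r_n$ with the parity of $n$ and with $r_n''=\frac2\pi U_{n-2}$. The ridge $\rho_{n,\xi}=r_n(\xi^{\mathsf T}\cdot)$ is represented by $\frac2\pi\sin((n-1)\theta)\,d\theta\otimes\delta_\xi$. Hence

$$
|\rho_{n,\xi}|_{\Omega,1}\le\frac4\pi,\qquad c_{m,P}(\rho_{n,\xi})=\delta_{mn}P(\xi). \tag{6}
$$

Let $W_n$ be the span of the $\rho_{n,\xi}$. For any linear functional $c$ on $W_n$, the function $P(\xi)=c(\rho_{n,\xi})$ has degree at most $n$ and the parity of $n$. It therefore belongs to $\mathcal P_n$, and $c=c_{n,P}$ on $W_n$. Inspection of the leading terms gives $\Pi_N=\Pi_1+W_2+\dots+W_N$. Consequently, the moments determine a polynomial up to an affine function.

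We recall some classical facts about spherical harmonics (Dai and Xu, 2013). The reproducing kernel of $\mathcal P_n$ in $L_2(\sigma)$ is $C_n(\xi^{\mathsf T}\xi')$, where

$$
\sum_{n\ge0}C_n(s)z^n=(1-2sz+z^2)^{-d/2}. \tag{7}
$$

The harmonics of degree $n$ have the kernel $Z_n=C_n-C_{n-2}$ and the dimension $h_n=Z_n(1)$. The leading coefficient of $Z_n$ is $2^nA_n$, where $A_n=\binom{n+d/2-1}{n}$. The formula for $h_n$ gives $h_n=2A_n\kappa_n$.

Write $P^\sharp$ for the harmonic component of degree $n$ of $P\in\mathcal P_n$. For a unit vector $e$, comparison of leading coefficients shows that

$$
\big(T_n(e^{\mathsf T}\cdot)\big)^\sharp(e)=\frac{Z_n(1)}{2A_n}=\kappa_n. \tag{8}
$$

**Lemma 9 (Top Harmonic).** *Every $P\in\mathcal P_n$ satisfies $\|P^\sharp\|_{L_2(\sigma)}\le\sqrt{2\kappa_n}\,\|P\|_{L_1(\sigma)}$.*

*Proof.* Let $\xi,\xi'$ be independent and uniform on the sphere, and let $\gamma$ be the great circle through them. Conditionally on $\gamma$, each point is uniform on $\gamma$. Let $b$ be the coefficient of frequency $n$ of the trigonometric polynomial $P|_\gamma$. By Jensen's formula, $\log|b|$ is at most the mean of $\log|P|$ over $\gamma$. Convexity of the exponential gives
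$$
\mathbb E|b|^2\le\mathbb E\exp\mathbb E\big[\log|P(\xi)P(\xi')|\;\big|\;\gamma\big]\le\|P\|_{L_1}^2 .
$$
The left side is a rotation-invariant quadratic form in $P^\sharp$. By irreducibility, it is a fixed multiple of $\|P^\sharp\|_{L_2}^2$.

To find the multiple, take $P=Z_n(e^{\mathsf T}\cdot)$. Then $|b|^2=A_n^2\beta^n$, where $\beta$ is the squared length of the projection of $e$ onto the plane of $\gamma$. Its law is $\mathrm{Beta}(1,d/2-1)$, so $\mathbb E\beta^n=1/A_n$. Since $\|P\|_{L_2}^2=h_n$, the multiple is $A_n/h_n=1/(2\kappa_n)$. $\blacksquare$

*Proof of Theorem 6.* **Lower bound for $D_1$.** Apply Lemma 2 on $W_N$ to
$$
\rho=\rho_{N,\xi},\qquad g=\int Z_N(e^{\mathsf T}\xi')\,\rho_{N,\xi'}\,d\sigma(\xi'),
$$
with $\xi$ and $e$ uniform. For $c=c_{N,P}$, we have $c(\rho)=P(\xi)$ and $c(g)=P^\sharp(e)$. Lemma 9 allows $K=\sqrt{2\kappa_N}$. Lemma 8 and (8) give $|g|_{\Omega,1}\ge\kappa_N$. With (6), we obtain $D_1(\Pi_N)\ge\frac\pi4\sqrt{\kappa_N/2}\ge\frac12\sqrt{\kappa_N}$.

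**Lower bound for $\Lambda$.** Let $\mathrm E$ be a lifting with constant $\Lambda$. For $F\in C(\mathbb S^{d-1})$, put
$$
\mathrm PF(\xi)=\int\sin((N-1)\theta')\,F(\xi')\,d(\mathrm E\rho_{N,\xi})(\theta',\xi').
$$
This is a linear functional of $\rho_{N,\xi}$, so $\mathrm PF\in\mathcal P_N$. By Lemma 8 and (6), $\mathrm P$ is a projection onto $\mathcal P_N$ of norm at most $4\Lambda/\pi$.

The average of $\mathrm P$ over the orthogonal group obeys the same bound. It is the orthogonal projection, because harmonics of different degrees form inequivalent irreducible representations. By (8), the orthogonal projection of $T_{N+2}(e^{\mathsf T}\cdot)$ has the value $1-\kappa_{N+2}$ at $e$. Since $|T_{N+2}|\le1$, the bound follows.

**Upper bound for $\Lambda$.** For $f\in\Pi_N$, define $Q_n\in\mathcal P_n$ by $\int PQ_n\,d\sigma=c_{n,P}(f)$ for all $P\in\mathcal P_n$. By (6), $Q_n=0$ for $n>N$. Set

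$$
\mathrm Ef=h\,d\theta\,d\sigma,\qquad h(\theta,\xi)=\frac2\pi\sum_{n\ge2}\sin((n-1)\theta)\,Q_n(\xi). \tag{9}
$$

This measure depends linearly on $f$. It represents a polynomial with the same moments as $f$, so it represents $f$.

Let $r=e^{-1/N}$, and let $\tilde h$ be the sum in (9) with the extra factors $r^{n-1}$. On trigonometric polynomials of degree at most $N$, the multiplier $|k|/N$ is the identity minus a Fejér mean. Its exponential therefore has $L_1$-operator norm at most $e^2$, and $\|h\|_{L_1}\le e^2\|\tilde h\|_{L_1}$.

For any $\mu$ that represents $f$,
$$
Q_n(\xi)=\int\sin((n-1)\theta')\,C_n(\xi^{\mathsf T}\xi')\,d\mu(\theta',\xi').
$$
Insert this in $\tilde h$, convert the products of sines into cosines, and sum with (7). With $z=re^{i\theta}$, this gives
$$
\|\tilde h\|_{L_1}\lesssim\|\mu\|_{\mathcal M}\Big(1+\int_0^\pi\!\!\int_0^{2\pi}\frac{\sin^{d-2}\phi\;d\theta\,d\phi}{|z-e^{i\phi}|^{d/2}\,|z-e^{-i\phi}|^{d/2}}\Big).
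$$
At least one of the two distances is at least $\sin\phi$. Also, $\int_0^{2\pi}|z-1|^{-d/2}d\theta\lesssim N^{d/2-1}$ for $d\ge3$. The double integral is thus at most a constant times $N^{d/2-1}\int_0^\pi\sin^{d/2-2}\phi\,d\phi$, and the last integral is finite. Take the infimum over $\mu$. $\blacksquare$

### 4.3 Connection with Prior Works

Expansions in Chebyshev ridges go back to Logan and Shepp (1975). Domingo-Enrich and Mroueh (2022) gave Radon-based sufficient conditions for representability on bounded domains and exhibited nonzero measures that represent zero there. Theorem 6 gives the exact order of the price of resolving that ambiguity linearly.

The averaging of projections is a classical device (Rudin, 1962). Defant et al. (2024) use it to compute projection constants of polynomial spaces on spheres. Lemma 8 is what links those spaces to the network cost. Averaging says nothing about general regularization operators, for which we need Lemmas 2 and 9.

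## 5 Regularization on Finite Data

### 5.1 The Sharp Exponent

For a finite set $X$, the number $|f|_{X,1}$ is the smallest weight-decay cost of a shallow network that interpolates $f\in\mathbb R^X$. The constant $D_\ell(\mathbb R^X)$ measures how well a generalized lasso, with any number of rows, can reproduce the network penalty.

**Theorem 10 (Maximal Gap Between Analysis and Synthesis).**

1. *Every set $X\subset\mathbb R^d$ of $n$ points satisfies $\Lambda(\mathbb R^X)\le\sqrt n$ and $D_\ell(\mathbb R^X)\le\sqrt n$ for all $\ell$. A Hilbert seminorm achieves the second bound.*
2. *Fix $0<\varepsilon<1/20$, and let $N$ be a power of two. Form $X$ by keeping each point of the grid $G=\{0,\frac1N,\dots,\frac{N-1}N\}^2$ independently with probability $N^{-2\varepsilon}$. With probability tending to one as $N\to\infty$,*
$$
D_\ell(\mathbb R^X)\ge N^{1-14\varepsilon}\ge|X|^{1/2-7\varepsilon}\qquad\text{for all }\ell\ge1 .
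$$
*The same lower bound holds for $\Lambda(\mathbb R^X)$.*

Placing $X$ in a plane of $\mathbb R^d$ does not change the costs. The supremum of either constant over sets of at most $n$ points is therefore $n^{1/2-o(1)}$ in every dimension $d\ge2$.

The proof applies Lemma 2 to a thin random ridge and to random signs on one row of the grid. The second function costs about $N$ times more than the first. We show that no linear functional responds much more strongly to it on average.

### 5.2 A Lower Bound for the Discrete Radon Transform

In this section and in Appendix A, $N$ is large in terms of $\varepsilon$, and
$$
\delta=N^{-1},\qquad T=N^\varepsilon,\qquad\eta=T^{-2},\qquad w=\delta/T,\qquad\lambda=\log N.
$$
Fix a nonzero, even, smooth function $\psi$ supported in $[-1,1]$, with $|\psi|\le1$ and $\int\psi=0$. Let $\nu$ be the uniform probability measure on the lines $H=(t,\xi)\in[-3,3]\times\mathbb S^1$. Integrals over lines refer to $\nu$, and $\|c\|$ is the Euclidean norm.

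For $x\in G$, $U\subset G$, and $c\in\mathbb R^G$, define
$$
a_x(H)=\psi\Big(\frac{\xi^{\mathsf T}x-t}w\Big),\qquad[x]=\{H:|\xi^{\mathsf T}x-t|\le w\},\qquad[U]=\bigcup_{x\in U}[x],
$$
$$
F_c=\sum_xc_xa_x,\qquad S_c=\Big(\sum_xc_x^2\,1_{[x]}\Big)^{1/2}.
$$
Thus $F_c$ is a filtered Radon transform of $\sum_xc_x\delta_x$, and $S_c$ is its square function.

The $a_x$ are almost orthogonal. With $\gamma=\|\psi\|_{L_2}^2/6$,

$$
\Big|\int F_bF_c-\gamma w\langle b,c\rangle\Big|\lesssim wT^{-3}\|b\|\,\|c\|. \tag{10}
$$

Indeed, $\int a_x^2=\gamma w$. For $r=\|x-y\|\ge\delta$,
$$
\int a_xa_y=\frac w{6\pi}\int_{-1}^1\frac{(\psi*\psi)(rs/w)}{\sqrt{1-s^2}}\,ds=O\big(w(w/r)^3\big),
$$
because $\psi*\psi$ has compact support and integral zero. Summing over $y\ne x$ and applying Schur's test gives (10).

A *square* $Q$ will mean the set of grid points in a half-open dyadic square of side $s(Q)\in[\delta,1]$. Counting the admissible directions gives

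$$
\nu([x]\cap[Q])\lesssim\frac{w\,s(Q)}{s(Q)+\operatorname{dist}(x,Q)}. \tag{11}
$$

The next lemma, proved in Appendix A, is the main use of the randomness of $X$.

**Lemma 11 (Random Selection).** *With probability tending to one, every $c$ supported on $X$ satisfies*
$$
\int_{\{|F_c|>2\lambda^5S_c\}}F_c^2\le4\lambda^{10}\eta\,w\|c\|^2. \tag{12}
$$

**Proposition 12.** *If (12) holds for all $c$ supported on $X$, then every such $c$ satisfies*
$$
\|c\|_{\rm row}:=\delta\sum_{\text{rows }R\text{ of }G}\|c1_R\|\le N^{8\varepsilon}\int|F_c|.
$$

The proof combines a Frostman-type decomposition with the two-line intersection count of Córdoba (1977).

*Proof.* Normalize $w\|c\|^2=1$. Let $\mathcal H(U)$ be the least value of $\sum s(Q)$ over the covers of $U\subset G$ by squares. For $A>0$, put
$$
\Phi(A)=\min_{U\subset G}\big(A^2\mathcal H(U)+w\|c1_{G\setminus U}\|^2\big),
$$
and let $U_A$ be a minimizer. We have $\Phi(A)\le\min(A^2,1)$, $\Phi(1)\ge\delta$, $\Phi(2A)\le4\Phi(A)$, and $U_N=\emptyset$.

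Let $A_0$ maximize $A^{\varepsilon-1}\Phi(A)$, and put $\Phi_0=\Phi(A_0)$. Then

$$
\Phi(A)\le(A/A_0)^{1-\varepsilon}\Phi_0\qquad(A>0). \tag{13}
$$

The maximum is at least $\delta$. Hence $A_0\le N^2$ and $\Gamma:=\Phi_0/A_0\ge N^{-2}$. We compare both sides of the proposition with $\Gamma$.

**Step 1: the row norm.** The set $U_A$ meets at most $\Phi(A)/(A^2\delta)$ rows, and $w\|c1_{G\setminus U_{2A}}\|^2\le4\Phi(A)$. For $A\ge N^{-2}$, the Cauchy–Schwarz inequality and (13) give
$$
\|c1_{U_A\setminus U_{2A}}\|_{\rm row}\le2T^{1/2}\Phi(A)/A\le2T^{1/2}N^{4\varepsilon}\Gamma .
$$
These sets, for dyadic $A\in[N^{-2},N/2]$, cover $U_{N^{-2}}$. The part of $c$ outside $U_{N^{-2}}$ has row norm at most $T^{1/2}N^{-2}$. Summing, we find

$$
\|c\|_{\rm row}\le N^{5\varepsilon}\Gamma. \tag{14}
$$

**Step 2: a well-spread part of $c$.** Put
$$
U=U_{TA_0},\qquad U'=U_{2A_0},\qquad b=c1_{G\setminus U},\qquad e=c1_{G\setminus(U\cup U')}.
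$$
By (13),

$$
A_0^2\mathcal H(U)\le T^{-1-\varepsilon}\Phi_0,\qquad A_0^2\mathcal H(U')\le\Phi_0/2,\qquad w\|b\|^2\le T^{1-\varepsilon}\Phi_0. \tag{15}
$$

Using $U\cup U'$ as a competitor for $\Phi(A_0)$ gives $w\|e\|^2\ge\Phi_0/4$. Also, $w\|e\|^2\le\Phi(2A_0)\le4\Phi_0$.

Using $U'\cup Q$ as a competitor for $\Phi(2A_0)$ gives $w\|e1_Q\|^2\le4A_0^2s(Q)$ for every square $Q$. Summing (11) over dyadic distances, we obtain

$$
\int_{[Q]}S_e^2\lesssim\lambda A_0^2\,s(Q). \tag{16}
$$

It follows from (15) and (16) that $\int_{[U]}S_e^2\lesssim\lambda T^{-1-\varepsilon}\Phi_0$. Applied to single points, (16) also gives
$$
\int S_e^4=\sum_xe_x^2\int_{[x]}S_e^2\lesssim\lambda TA_0^2\Phi_0,
\qquad\text{so}\qquad
\int_{\{S_e>T^2A_0\}}S_e^2\lesssim\lambda T^{-3}\Phi_0 .
$$

**Step 3: testing $F_c$.** Let $\mathcal G$ be the set of lines outside $[U]$ on which $S_e\le T^2A_0$ and $|F_e|\le2\lambda^5S_e$. By (12) and Step 2,
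$$
\int_{\mathcal G^c}F_e^2\lesssim\lambda^{11}T^{-1-\varepsilon}\Phi_0 .
$$
On $\mathcal G$, we have $F_c=F_b$. Moreover, $\langle b,e\rangle=\|e\|^2$, and $\int F_b^2\lesssim T^{1-\varepsilon}\Phi_0$ by (10) and (15). Therefore,
$$
\int_{\mathcal G}F_cF_e=\int F_bF_e-\int_{\mathcal G^c}F_bF_e
\ge\Big(\frac\gamma4-CT^{-2}-C\lambda^{6}T^{-\varepsilon}\Big)\Phi_0\ge\frac\gamma8\Phi_0 .
$$
Since $|F_e|\le2\lambda^5T^2A_0$ on $\mathcal G$, we get $\int|F_c|\ge N^{-3\varepsilon}\Gamma$. Together with (14), this proves the proposition. $\blacksquare$

*Proof of Theorem 10.* **Item 1.** By John's theorem, every seminorm on $\mathbb R^n$ is within a factor $\sqrt n$ of a Hilbert seminorm. The latter is an $L_1$-norm of Gaussian linear forms, which bounds $D_\ell$.

For $\Lambda$, let $Y$ be $\mathbb R^X$ modulo affine functions, normed by $|\cdot|_{X,1}$. Given $\beta>1$, choose $m$ neurons whose absolutely convex hull contains $\beta^{-1}$ times the unit ball of $Y$. The adjoint of the synthesis map $(\mathbb R^m,\|\cdot\|_1)\to Y$ is an embedding whose inverse has norm at most $\beta$. By the Kadec–Snobar theorem, a subspace of dimension at most $n$ is the range of a projection of norm at most $\sqrt n$. Dualizing gives a lifting with constant $\beta\sqrt n$. (For both theorems, see Wojtaszczyk, 1991.)

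**Item 2.** With probability tending to one, (12) holds and, by Chernoff's bound, every row contains at least $\eta N/2$ points of $X$. Fix such an $X$.

Let $\rho=(a_x(H))_{x\in X}$, with $H$ distributed according to $\nu$. By (P1), $|\rho|_{X,\ell}\lesssim1/w=N^{1+\varepsilon}$.

Let $g$ consist of independent random signs on a uniformly chosen row, and of zeros elsewhere. Suppose that this row has $k$ points. With probability $1/4$, an interior point has the opposite sign to both of its neighbors. The slope then changes there by at least $2/\Delta$, where $\Delta$ is the gap to its right. The gaps sum to at most one, so the expected total change of slope is at least $(k-2)^2/2$. By (P2), $\mathbb E|g|_{X,\ell}\gtrsim N^{2-4\varepsilon}$.

For every $c\in\mathbb R^X$, Proposition 12 gives
$$
\mathbb E|\langle c,g\rangle|\le\|c\|_{\rm row}\le N^{8\varepsilon}\,\mathbb E|\langle c,\rho\rangle| .
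$$
Lemma 2 yields $D_\ell(\mathbb R^X)\gtrsim N^{1-13\varepsilon}$, uniformly in $\ell$. Finally, $|X|\le N^2$ and $\Lambda\ge D_1$. $\blacksquare$

### 5.3 Discussion

Analysis and synthesis penalties are known to differ for redundant dictionaries (Elad et al., 2007). Theorem 10 shows that, for ReLU neurons, the gap reaches the largest possible exponent, even when the analysis operator is chosen with full knowledge of the data locations. The lower bound uses only (P1) and (P2). It therefore applies to any penalty that is small on ridges and controls second differences along lines.

Our results concern the approximation of the cost. They do not exclude that another penalty achieves the same statistical rates, or has some of the same minimizers. Two quantitative questions remain open. On the ball, we have placed the exponent of $D_1(\Pi_N)$ only between $(d-2)/4$ and $(d-2)/2$. For finite data, we have determined the worst-case exponent, but not the exponent of $D_\ell$ for a full grid or for independent samples from a density.

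## Appendix A. Random Selection

We prove Lemma 11. The method is Maurey's empirical approximation followed by counting, as used for random subsets of bounded orthonormal systems by Rudelson and Vershynin (2008). Selection theorems of this type originate with Bourgain (1989). Here the functions are sparse, and the sampling is normalized by the square function.

**A random event.** Fix an $N^{-10}$-net of the space of lines, of cardinality $O(N^{20})$. A *list* of length $m$ consists of triples $(H_j,\epsilon_j,s_j)$, with $H_j$ in the net, $\epsilon_j=\pm1$, and $s_j\in\{2,\dots,2N\}$. It defines

$$
z_{x,j}=\frac{\epsilon_ja_x(H_j)}{s_j},\qquad Z_x^\pm=\sum_{j=1}^m(\pm z_{x,j}-z_{x,j}^2),\qquad
V=\{x\in G:\max_\pm Z_x^\pm\ge30\lambda\}. \tag{17}
$$

There are at most $N^{22m}$ lists of length $m$, and $\mathbb Ee^{|V\cap X|}\le e^{2\eta|V|}$. By Markov's inequality and a union bound, with probability tending to one, all lists satisfy

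$$
|V\cap X|\le2\eta|V|+30m\lambda. \tag{18}
$$

Fix such an $X$.

**An inequality for sets.** For $u\in L_2(\nu)$, put $y_x=|\int ua_x|$, and write $S_I=S_{1_I}$. We claim that every $I\subset X$ satisfies

$$
\sum_{x\in I}y_x\le\lambda^4\int|u|S_I+\lambda^4(\eta w|I|)^{1/2}\|u\|_{L_2}. \tag{19}
$$

Suppose not, and take a minimal violating set $I$. Comparison with $I\setminus\{x\}$ gives

$$
y_x\ge\lambda^4\int|u|\,(S_I-S_{I\setminus\{x\}})\ge\frac{\lambda^4}2\int_{[x]}\frac{|u|}{S_I},\qquad x\in I. \tag{20}
$$

Replace $u$ by $u1_{\{S_I>0\}}$. This preserves (20) and the violation of (19). By ordering the $y_x$, we find $y>0$ such that $J=\{x\in I:y_x\ge y\}$ satisfies $3\lambda y|J|\ge\sum_Iy_x$. Hence

$$
\int|u|S_I\le3\lambda^{-3}y|J|,\qquad\eta w\|u\|_{L_2}^2\le9\lambda^{-6}y^2|J|. \tag{21}
$$

Put $\kappa=100\lambda/y$ and $s(H)=2\lceil S_I(H)\rceil$. Draw a Poisson process $(H_j)$ with intensity $\kappa|u|s\,d\nu$. Define $Z_x^\pm$ as in (17), with $\epsilon_j=\operatorname{sign}u(H_j)$ and $s_j=s(H_j)$.

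For $|z|\le1/2$, we have $e^{z-z^2}\le1+z$ and $e^{-z+z^2}\le1-z+3z^2$. The exponential formula for Poisson processes thus gives
$$
\mathbb Ee^{Z_x^\pm}\le e^{\kappa y_x},\qquad x\in G.
$$
For $x\in J$ and the sign of $\int ua_x$, the same formula and (20) give
$$
\mathbb Ee^{-Z_x^\pm}\le\exp\Big(-\kappa y_x+3\kappa\int\frac{|u|a_x^2}s\Big)\le e^{-\kappa y_x/2}\le e^{-50\lambda}.
$$
By (21), the expected number of points is $O(\lambda^{-2}|J|)$. Markov's inequality shows that some realization has $m\lesssim\lambda^{-2}|J|$ points and satisfies
$$
\max_\pm Z_x^\pm\le\kappa y_x+10\lambda\quad(x\in G),\qquad\max_\pm Z_x^\pm\ge40\lambda\quad(x\in J).
$$
Rounding its lines to the net changes each $Z_x^\pm$ by less than one. The resulting list has $J\subset V\subset\{x:y_x\ge y/6\}$.

By (10), $\sum_Gy_x^2\lesssim w\|u\|_{L_2}^2$. With (21), this yields $\eta|V|\lesssim\lambda^{-6}|J|$. Now (18) gives $|J|\lesssim(\lambda^{-6}+\lambda^{-1})|J|$, which is impossible for large $N$. This proves (19).

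**General coefficients.** Let $c$ be supported on $X$, and let $I_s=\{x:|c_x|>s\}$. For every $B\subset G$, the Cauchy–Schwarz inequality gives $\int_0^\infty|I_s\cap B|^{1/2}ds\le(3\lambda)^{1/2}\|c1_B\|$. Integrating (19) over $s$, we get
$$
\Big|\int uF_c\Big|\le\lambda^5\int|u|S_c+\lambda^5(\eta w)^{1/2}\|u\|_{L_2}\|c\|.
$$
Take $u=F_c1_{\{|F_c|>2\lambda^5S_c\}}$. The left side equals $\|u\|_{L_2}^2$, and the first term on the right is at most half of it. This proves (12). $\blacksquare$

## Appendix B. Extension from the Cube

We prove Theorem 7. Put $r=d+3$. The reflection of Hestenes (1941) extends a function from $[-1,1]$ to $[1,2]$ by
$$
\sum_{j=1}^{r+1}\beta_jf\big(1-(x-1)/j\big),\qquad\text{where}\quad\sum_j\beta_j(-1/j)^k=1\quad(0\le k\le r),
$$
and symmetrically to $[-2,-1]$. Let $\mathrm H$ apply it in each coordinate. This operator preserves continuity and is bounded in $C^r$.

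Let $\mathrm Af$ be the affine interpolant of $f$ at $0,e_1,\dots,e_d$. Fix $\varphi\in C_c^\infty((-2,2)^d)$ equal to one on $\Omega$, and set
$$
g=\varphi\,\mathrm H(f-\mathrm Af),\qquad\mathrm Ef=\Delta_{\rm R}g.
$$
By Section 2.3, $\mathrm Ef$ represents $f\in\Pi_N$ on $\Omega$.

Let $\chi$ be smooth and even, equal to one on $[-\frac12,\frac12]$, and supported in $[-1,1]$. We split (4) with the filter $\chi(\omega/M)$, where $M\asymp N^{2r}$ is a power of two.

**High frequencies.** Markov's inequality for polynomials gives
$$
\|g\|_{C^r}\lesssim N^{2r}\|f-\mathrm Af\|_{L_\infty(\Omega)}\lesssim N^{2r}|f|_{\Omega,1}.
$$
Both $\widehat g$ and $\nabla\widehat g$ are $O(\|g\|_{C^r}\|\omega\|^{-r})$. By (2), the high-frequency part of $\mathrm Ef$ has norm $O(M^{-1}\|g\|_{C^r})=O(|f|_{\Omega,1})$.

**Reduction to simplices.** For the low frequencies, linearity and (1) allow us to take for $f$ a single neuron. Then $G=\mathrm H(f-\mathrm Af)$ is continuous and is affine on the cells of an arrangement of $O(1)$ hyperplanes. Its values and gradients are $O(1)$.

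Expand $\Delta(\varphi G)=\varphi\Delta G+2\nabla\varphi\cdot\nabla G+G\Delta\varphi$. This is a sum of $O(1)$ terms. Each is the surface measure of a facet, or the volume measure of a cell, times a compactly supported function $\varphi_0$ of bounded $C^d$-norm. Write
$$
\varphi_0(x)=\int1_{\{y\le x\}}\,\partial_1\cdots\partial_d\varphi_0(y)\,dy,
$$
slice the solid polytopes, and triangulate. This expresses $\Delta g$ as a superposition, of total weight $O(1)$, of surface measures $m_S$ of $(d-1)$-simplices $S\subset[-2,2]^d$. It remains to prove that

$$
\int I_S\,d\sigma\lesssim\log^dM,\qquad I_S(\xi)=\big\|\mathcal F^{-1}\{|\omega|^{d-1}\chi(\omega/M)\,\widehat m_S(\omega\xi)\}\big\|_{L_1}. \tag{22}
$$

**One simplex.** Let $S$ have vertices $v_1,\dots,v_d$ and area $|S|$. By (2), $I_S\lesssim|S|M^d$. For almost every $\xi$, the Hermite–Genocchi formula reads
$$
\widehat m_S(\omega\xi)=\frac{(d-1)!\,|S|}{(-i\omega)^{d-1}}\sum_j\frac{e^{-i\omega\xi^{\mathsf T}v_j}}{\prod_{k\ne j}\xi^{\mathsf T}(v_j-v_k)}.
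$$
Split $\chi(\omega/M)$ into $\chi(\omega)$ and $\log_2M$ dyadic pieces. The first contributes $O(1)$, by (2). Each dyadic piece, multiplied by $(\operatorname{sign}\omega)^{d-1}$, has an inverse Fourier transform of bounded $L_1$-norm. Therefore,
$$
I_S(\xi)\lesssim1+|S|\log M\sum_j\min\Big(M^d,\ \prod_{k\ne j}|\xi^{\mathsf T}(v_j-v_k)|^{-1}\Big).
$$
The spherical integral of the $j$th minimum is at most a constant times its integral over $\frac12\le\|\xi\|\le1$. Use as coordinates the numbers $y_k=\xi^{\mathsf T}(v_j-v_k)$ and the component of $\xi$ normal to $S$. The Jacobian $(d-1)!\,|S|$ cancels the factor $|S|$. What remains is bounded by a constant times
$$
\int_{[-C,C]^{d-1}}\prod_k\big(|y_k|+M^{-d}\big)^{-1}dy\lesssim\log^{d-1}M.
$$
This proves (22) and the theorem. $\blacksquare$

## References

F. Bach. Breaking the curse of dimensionality with convex neural networks. *Journal of Machine Learning Research*, 18, 2017.

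J. Bourgain. Bounded orthogonal systems and the $\Lambda(p)$-set problem. *Acta Mathematica*, 162, 1989.

A. Córdoba. The Kakeya maximal function and the spherical summation multipliers. *American Journal of Mathematics*, 99, 1977.

F. Dai and Y. Xu. *Approximation Theory and Harmonic Analysis on Spheres and Balls*. Springer, 2013.

A. Defant, D. Galicer, M. Mansilla, M. Mastyło, and S. Muro. Minimal projections onto spaces of polynomials on real Euclidean spheres. arXiv:2405.12123, 2024.

R. DeVore, R. D. Nowak, R. Parhi, and J. W. Siegel. Weighted variation spaces and approximation by shallow ReLU networks. *Applied and Computational Harmonic Analysis*, 74, 2025.

C. Domingo-Enrich and Y. Mroueh. Tighter sparse approximation bounds for ReLU neural networks. *ICLR*, 2022.

W. E and S. Wojtowytsch. On the Banach spaces associated with multi-layer ReLU networks. arXiv:2007.15623, 2020.

M. Elad, P. Milanfar, and R. Rubinstein. Analysis versus synthesis in signal priors. *Inverse Problems*, 23, 2007.

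M. R. Hestenes. Extension of the range of a differentiable function. *Duke Mathematical Journal*, 8, 1941.

B. F. Logan and L. A. Shepp. Optimal reconstruction of a function from its projections. *Duke Mathematical Journal*, 42, 1975.

J. Nakhleh and R. D. Nowak. Deep neural variation spaces: A unifying perspective on depth and complexity. arXiv:2607.05546, 2026.

G. Ongie and R. Parhi. Representation costs in data science: Foundations and the quasi-Banach spaces of deep neural networks. arXiv:2606.14954, 2026.

G. Ongie, R. Willett, D. Soudry, and N. Srebro. A function space view of bounded norm infinite width ReLU nets: The multivariate case. *ICLR*, 2020.

R. E. A. C. Paley. On the lacunary coefficients of power series. *Annals of Mathematics*, 34, 1933.

R. Parhi and R. D. Nowak. Banach space representer theorems for neural networks and ridge splines. *Journal of Machine Learning Research*, 22, 2021.

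R. Parhi and R. D. Nowak. Near-minimax optimal estimation with shallow ReLU neural networks. *IEEE Transactions on Information Theory*, 69, 2023.

A. Pełczyński. *Banach Spaces of Analytic Functions and Absolutely Summing Operators*. CBMS Regional Conference Series 30, AMS, 1977.

M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Communications on Pure and Applied Mathematics*, 61, 2008.

W. Rudin. Projections on invariant subspaces. *Proceedings of the American Mathematical Society*, 13, 1962.

J. W. Siegel and J. Xu. Characterization of the variation spaces corresponding to shallow neural networks. *Constructive Approximation*, 57, 2023.

M. Unser. Ridges, neural networks, and the Radon transform. *Journal of Machine Learning Research*, 24, 2023. arXiv:2203.02543.

P. Wojtaszczyk. *Banach Spaces for Analysts*. Cambridge University Press, 1991.
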